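\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}

\title{Adaptive Federated Density Estimation under Differential Privacy:\\ Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Chakraborty and Vuursteen stated sharp adaptive rates for global and pointwise density estimation when $m$ servers each release an $(\eps,\delta)$-differentially private transcript. We give short, self-contained proofs of their pointwise theorem and of their global upper bound, for every number of servers. The estimators use only Laplace noise and hard thresholding.

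Their global lower bound cannot be proved as stated, because it is false: with a single server, adaptation under $L_2$ loss is free. We prove that lower bound under an additional condition, which holds whenever $m\eps^2\gtrsim1$. This covers local privacy and every configuration with fixed $\eps$. The adaptive rates are thereby determined for both losses in the central and local models. For global loss, some intermediate configurations remain open.
\end{abstract}

\section{Introduction}

Differential privacy \cite{DMNS} limits the influence of one observation on a released statistic, and hence the accuracy of estimation. In nonparametric problems the smoothness of the target is usually unknown as well. Without privacy, adapting to it is free under $L_2$ loss and costs a logarithmic factor at a point \cite{Lepski,BL,Cai99}. With privacy, the obvious procedure divides the budget among logarithmically many resolutions. The question is how much of the resulting loss is necessary.

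Cai, Chakraborty and Vuursteen \cite{CCV} study this question in a federated model that contains central and local privacy. Their main result has two parts: Theorem 2.1 for global risk and Theorem 2.2 for pointwise risk. Each part consists of an upper and a lower bound. We give elementary proofs of three of these four bounds. We disprove the fourth, the global lower bound, and prove it under an additional condition.

\subsection{Contributions and related work}

\begin{itemize}
\item \emph{Pointwise risk.} We use kernels whose supports at different bandwidths are disjoint. Each observation then affects one bandwidth only, so all bandwidths can be released for the price of one.
\item \emph{Global upper bound.} Coarse levels can be released at no cost in the rate. Fine levels are shared out among the servers if there are many, and selected privately by one server if there are few. The adaptation factor is $m\wedge\log N$, where $N$ is the total sample size. For small $m$ this contradicts the factor $\log N$ claimed in \cite{CCV}.
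\item \emph{Global lower bound.} Bessel's inequality shows that some level receives little information under the uniform density. The same level receives little information under the alternatives, provided a single server cannot detect them.
\end{itemize}

These arguments replace the multiscale-oscillation mechanism of \cite{CCV}, its concentration theory on convex bodies, and the minimax argument over priors. No result of \cite{CCV} is used.

Adaptive locally private estimators with additional logarithmic losses appear in \cite{BDKS,Kroll,SJ,RSS}. Kroll \cite{Kroll} remarks informally that a trusted curator can choose the bandwidth before privatizing. The closest precedent for our selection step is due to Lalanne and Gadat \cite{LG}, who select a projection level privately and lose polylogarithmic factors. Thresholding whole levels goes back to \cite{KPT}, and assigning users to levels is used in \cite{CKS}. That queries with disjoint supports can share a budget is the parallel composition principle \cite{McS}. We have not seen it applied to kernel bandwidths.

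Our pointwise lower bound follows the plan of \cite{CCV}. It combines the method of Brown and Low \cite{BL}, an inequality of Karwa and Vadhan \cite{KV}, and a truncation familiar from composition theorems \cite{DRV}. For global risk, the idea that the levels compete for a dimension-free amount of Fisher information is also from \cite{CCV}, building on \cite{BCO}. Liu, Chang and Hu \cite{LCH} use such a budget for other losses. We combine it with the van Trees argument \cite{GL} and Ingster's mixture calculation \cite{IS}. The locally private lower bound of \cite{CCV}, which is quoted in \cite{KR}, is among the cases confirmed here.

\subsection{Problem formulation}

Server $j\in\{1,\dots,m\}$ holds $n$ observations $X^{(j)}_1,\dots,X^{(j)}_n$. All $N=mn$ observations are independent with density $f$ on $[0,1]$. Using its own randomness, server $j$ releases a transcript $T^{(j)}$. The protocol is \emph{$(\eps,\delta)$-FDP} (federated differentially private) if
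\[
\P(T^{(j)}\in B\mid X^{(j)}=x)\le e^\eps\,\P(T^{(j)}\in B\mid X^{(j)}=x')+\delta
\]
for all $j$, all measurable $B$, and all $x,x'$ that differ in one entry. Estimators are functions of the transcripts; by convexity of the losses, further randomization does not help. We estimate either $f$ in $L_2$ or $f(t_0)$ for a fixed $t_0\in(0,1)$. Put
\[
\Lambda=\log N,\qquad M=mn^2\eps^2,\qquad L=\Lambda\,(1\vee\Lambda/m),\qquad \nu=\alpha-1/p .
\]
The rates proposed in \cite{CCV} are
\[
\rho^2_{\rm MSE}(\alpha)=N^{-\frac{2\alpha}{2\alpha+1}}+\Big(\frac{\Lambda}{M}\Big)^{\frac{\alpha}{\alpha+1}},
\qquad
\rho^2_{\rm point}(\nu)=\Big(\frac{\Lambda}{N}\Big)^{\frac{2\nu}{2\nu+1}}+\Big(\frac{L}{M}\Big)^{\frac{\nu}{\nu+1}} .
\]

\subsection{Organization}

Section \ref{s:main} states the results. Section \ref{s:upper} constructs the estimators and gives the counterexample, Section \ref{s:lower} proves the lower bounds, and Section \ref{s:disc} describes what remains open. Two routine lemmas are proved in the Appendix.

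\subsection{Notation and assumptions}

Throughout, $N\to\infty$ and, for fixed $\kappa>0$ and $\amax<\infty$,
\begin{equation}\label{e:standing}
\eps\lesssim1,\qquad M\gtrsim N^\kappa,\qquad \alpha\le\amax .
\end{equation}
These conventions are implicit in the main theorems of \cite{CCV}. They appear there in the proofs of Theorem 4.2 and Corollary 4.1, and in Theorem 3.2. Constants may depend on $\kappa$, $t_0$ and the fixed parameters of the function classes, but never on $m,n,\eps,\delta$ or $f$. Unsubscripted norms are Euclidean.

Fix an integer $A\ge\amax+1$ and an orthonormal $C^A$ wavelet basis of $L_2[0,1]$ with $A$ vanishing moments \cite{CDV}. Let $\Psi_l$, $l\ge l_0$, be the vector of the $2^l$ wavelets at level $l$, with the scaling functions appended to $\Psi_{l_0}$. The entries of $\Psi_l$ have supports of length $O(2^{-l})$ with bounded overlap, and
\begin{equation}\label{e:wav}
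\|\Psi_l(x)\|_1\le C_02^{l/2},\qquad \|\Psi_l^{(A)}(x)\|_1\lesssim2^{l(A+1/2)} .
\end{equation}
We use the wavelet form of the Besov norm \cite[Section 4.3]{GN}, as do the proofs in \cite{CCV}:
\[
\|g\|_{\alpha,p,q}=\Big\|\Big(2^{l(\nu+1/2)}\big\|\textstyle\int g\Psi_l\big\|_p\Big)_{l\ge l_0}\Big\|_q .
\]
Let $\cB^\alpha_{p,q}$ be the set of densities with $\|f-1\|_{\alpha,p,q}\le R$, where $R>0$ is arbitrary and fixed. The centring is harmless: any Besov ball with the uniform density in its interior lies between two balls of this form. For $f\in\cB^\alpha_{p,q}$ and $\beta_l=\int f\Psi_l$, the definition and H\"older's inequality give
\begin{equation}\label{e:decay}
\|\beta_l\|_\infty\lesssim2^{-l(\nu+1/2)},\qquad\text{and}\qquad \|\beta_l\|\lesssim2^{-l\alpha}\ \text{ if }p\ge2 .
\end{equation}
Below, $\nu$ is always bounded away from zero, so $\|f\|_\infty\lesssim1$.

We use two basic facts about privacy \cite{DR}. If changing one observation moves a vector statistic by at most $s$ in $\ell_1$, then adding independent Laplace noise of scale $s/\eps$ to each coordinate is $(\eps,0)$-private. The values of $\eps$ add over successive, possibly adaptive, releases.

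\section{Main results}\label{s:main}

We begin with global risk. Infima are over all $(\eps,\delta)$-FDP protocols and estimators.

\begin{theorem}\label{t:global}
Let $p\ge2$, $q\ge1$, $1/2<\amin<\amax$ and $\delta\lesssim\eps^2/m$. Define
\[
\mathfrak R=\inf_{\hat f}\ \sup_{\alpha\in(\amin,\amax)}\ \sup_{f\in\cB^\alpha_{p,q}}\ \frac{\E_f\|\hat f-f\|_2^2}{\rho^2_{\rm MSE}(\alpha)} .
\]
\begin{enumerate}
\item[(i)] $\mathfrak R\lesssim1$. More precisely, a single $(\eps,0)$-FDP estimator satisfies, uniformly over these $\alpha$ and $f$,
\begin{equation}\label{e:ub}
\E_f\|\hat f-f\|_2^2\lesssim N^{-\frac{2\alpha}{2\alpha+1}}+\Big(\frac{m\wedge\Lambda}{M}\Big)^{\frac{\alpha}{\alpha+1}} .
\end{equation}
\item[(ii)] $\mathfrak R\gtrsim1$ if
\begin{equation}\label{e:cond}
n\lesssim M^\gamma\quad\text{for some fixed }\gamma<\frac{4\amax+1}{4\amax+4},
\end{equation}
and in particular if $m\eps^2\gtrsim1$, which is the case $\gamma=1/2$. Also $\mathfrak R\gtrsim1$ if the first term of $\rho^2_{\rm MSE}(\alpha)$ is at least the second for some $\alpha\in(\amin,\amax)$.
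\item[(iii)] $\mathfrak R\to0$ if $m=o(\Lambda)$ and $n\eps^2\lesssim1$.
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{CCV} asserts that $\mathfrak R\asymp1$ with no condition such as \eqref{e:cond}. Part (iii) refutes this, for example at $m=1$, $\eps=N^{-1/2}$, $\delta=0$. The pointwise theorem, Theorem 2.2 of \cite{CCV}, needs no additional condition.

\begin{theorem}\label{t:point}
Let $q\ge1$ and $\delta\lesssim\eps/(N\Lambda)$. Let $\mathcal I\subset(0,\amax]\times(0,\infty]$ be a set of pairs $(\alpha,p)$ on which $\nu=\alpha-1/p$ exceeds $1/2$ and takes at least two values. Then
\[
\inf_{\hat T}\ \sup_{(\alpha,p)\in\mathcal I}\ \sup_{f\in\cB^\alpha_{p,q}}\ \frac{\E_f(\hat T-f(t_0))^2}{\rho^2_{\rm point}(\nu)}\asymp1 ,
\]
and the upper bound is attained by an $(\eps,0)$-FDP estimator.
\end{theorem}

\subsection{The central and local models}

\begin{corollary}\label{c:ends}
Under the respective conditions on $\delta$ and the classes, the sharp adaptive rates are as follows.
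\[
\begin{array}{l|c|c}
&\text{global risk}&\text{pointwise risk}\\\hline
m=1&N^{-\frac{2\alpha}{2\alpha+1}}+(N\eps)^{-\frac{2\alpha}{\alpha+1}}&(\Lambda/N)^{\frac{2\nu}{2\nu+1}}+\big(\Lambda/(N\eps)\big)^{\frac{2\nu}{\nu+1}}\\[3pt]
n=1&\big(\Lambda/(N\eps^2)\big)^{\frac{\alpha}{\alpha+1}}&\big(\Lambda/(N\eps^2)\big)^{\frac{\nu}{\nu+1}}
\end{array}
\]
For $m=1$, the global rate is also the minimax rate when $\alpha$ is known.
\end{corollary}

\begin{remark}
The error in the global lower bound of \cite{CCV} is in the last step of the proof of their Lemma 4.2. There, a minimum over levels of a supremum over priors is replaced by the supremum of the minimum. The minimax theorem allows this only if the level is randomized, and randomizing can lower the value. In effect, a server can look at its data before deciding which level to report.

Their upper bounds rest on their Lemma A.3, according to which a smaller symmetric convex body has more concentrated marginals. This also fails. The first coordinate of a uniform point lies in $[-1/2,1/2]$ with probability about $0.61$ for the unit disc, but about $0.5$ for a thin rectangle inscribed along the first axis. The upper bounds themselves are true, as we now show.
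\end{remark}

\section{Adaptive private procedures}\label{s:upper}

\subsection{A thresholding inequality}

Both estimators are analysed with one deterministic lemma.

\begin{lemma}\label{l:thr}
Let $\beta$ be a vector, $\tau>0$ and $e\ge0$.
\begin{enumerate}
\item[(a)] If $|a-\|\beta\||\le\tau+e$, then $\tau\one\{a>2\tau\}+\|\beta\|\one\{a\le2\tau\}\le3(\|\beta\|\wedge\tau)+e$.
\item[(b)] If $\|Y-\beta\|\le\tau+e$, then $\|Y\one\{\|Y\|>2\tau\}-\beta\|\le3(\|\beta\|\wedge\tau)+2e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a>2\tau$ then $\tau\le\|\beta\|+e$, and if $a\le2\tau$ then $\|\beta\|\le3\tau+e$. This gives (a). For (b), apply (a) with $a=\|Y\|$.
\end{proof}

The resulting minima are summed by splitting a geometric series. For $r,s\ge1/2$ and $x>0$,
\begin{equation}\label{e:geom}
\sum_{l\ge0}\big(2^{-ls}\wedge2^{lr}x\big)\lesssim x^{s/(s+r)} .
\end{equation}

\subsection{Pointwise risk: kernels with disjoint supports}

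Let $K$ be a polynomial on $(1/2,1]$, extended by zero, such that $\int KP=P(0)$ for every polynomial $P$ of degree less than $A$. It exists by the Riesz representation theorem. For $0\le l\le J=\lfloor\log_2(N/\Lambda)\rfloor$ put
\[
h_l=(1-t_0)2^{-l},\qquad K_l(x)=h_l^{-1}K\big((x-t_0)/h_l\big),\qquad \mu_l=\int K_lf .
\]
The function $K_l$ vanishes outside $(t_0+h_{l+1},t_0+h_l]$, and these intervals are disjoint. Hence the \emph{whole} vector $\big(h_ln^{-1}\sum_iK_l(X_i^{(j)})\big)_{l\le J}$ has $\ell_1$-sensitivity at most $2\|K\|_\infty/n$. It is therefore $(\eps,0)$-private for server $j$ to release
\[
\frac1n\sum_{i=1}^nK_l(X_i^{(j)})+\frac{2\|K\|_\infty}{h_ln\eps}\,\zeta_{jl},\qquad0\le l\le J,
\]
with independent standard Laplace variables $\zeta_{jl}$. Let $Y_l$ be the average of these releases over the servers, and put $Y_{-1}=\mu_{-1}=0$. With a large constant $C_1$, define
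\[
\hat T=\sum_{l=0}^J(Y_l-Y_{l-1})\one\{|Y_l-Y_{l-1}|>2\tau_l\},\qquad
\tau_l^2=C_1\Big(\frac{2^l\Lambda}{N}+\frac{4^lL}{M}\Big).
\]

\begin{proof}[Proof of the upper bound in Theorem \ref{t:point}]
The kernels have the usual bias, $|\mu_l-f(t_0)|\lesssim2^{-l\nu}$, by Lemma \ref{l:besov}(a). So the increments $b_l=\mu_l-\mu_{l-1}$ satisfy $|b_l|\lesssim2^{-l\nu}$.

Both $\|K_l\|_\infty$ and $\E_fK_l(X)^2$ are $O(2^l)$. Apply Bernstein's inequality to the sampling error and to the average of the $m$ Laplace variables. With probability at least $1-4e^{-x}$,
\[
|Y_l-\mu_l|\lesssim\sqrt{\frac{2^lx}{N}}+\frac{2^lx}{N}+\frac{2^l}{n\eps}\Big(\sqrt{\frac xm}+\frac xm\Big).
\]
Take $x=5y\Lambda$ with $y\ge1$; the last bracket is the source of the factor $L$. Since $2^l\le N/\Lambda$, for $C_1$ large we get
\[
\P(|Y_l-Y_{l-1}-b_l|>y\tau_l)\le8N^{-5y}.
\]
Thus $e_l=(|Y_l-Y_{l-1}-b_l|-\tau_l)_+$ satisfies $\E e_l^2\lesssim\tau_l^2N^{-5}\lesssim N^{-3}$. Since $\sum_lb_l=\mu_J$, Lemma \ref{l:thr}(b), Minkowski's inequality and \eqref{e:geom} give
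\[
\big(\E_f(\hat T-f(t_0))^2\big)^{1/2}\lesssim\sum_{l=0}^J(2^{-l\nu}\wedge\tau_l)+\Lambda N^{-3/2}+2^{-J\nu}\lesssim\rho_{\rm point}(\nu).\qedhere
\]
\end{proof}

\subsection{Global risk: sharing or selecting the levels}

We use the levels $l_0\le l\le\log_2N$. Let $H\asymp\Lambda$ be their number and put $\lambda=m\wedge H$. Call $l$ \emph{coarse} if $2^l\le n\eps^2$, and \emph{fine} otherwise. With a large constant $C_2$, set
\[
\tau_l^2=C_2\Big(\frac{2^l}{N}+\frac{4^l\lambda}{M}\Big).
\]
Write $\hat\beta_l^{(j)}=n^{-1}\sum_i\Psi_l(X_i^{(j)})$. A server \emph{releases} a set $S$ of levels by publishing $(\hat\beta^{(j)}_l)_{l\in S}$ with Laplace noise of scale $24C_02^{(\max S)/2}/(n\eps)$ in each coordinate. By \eqref{e:wav}, this is $(\eps/3,0)$-private. The protocol is as follows.
\begin{enumerate}
\item Every server releases the set of coarse levels.
\item If $m\ge H$, each fine level $l$ gets its own group of $\lfloor m/H\rfloor$ servers, which release $\{l\}$.
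\item If $m<H$, the first server publishes $a_l=\|\hat\beta_l^{(1)}\|+\zeta_l$ for every fine $l$, where the $\zeta_l$ are independent Laplace variables of scale $6C_0H2^{l/2}/(n\eps)$. It then releases $S=\{l\text{ fine}:a_l>2\tau_l\}$.
\end{enumerate}
Each $a_l$ costs $\eps/(3H)$, so the protocol is $(\eps,0)$-FDP. For a level handled in Step 1 or 2, let $Y_l$ be the average of its releases and put $\tilde\beta_l=Y_l\one\{\|Y_l\|>2\tau_l\}$. In Step 3, let $\tilde\beta_l$ be the released vector if $l\in S$, and zero otherwise. The estimator is $\hat f=\sum_l\langle\tilde\beta_l,\Psi_l\rangle$.

Step 3 works because a norm is much cheaper to release than a vector. The noise in $a_l$ has size $H2^{l/2}/(n\eps)$, whereas the noise in a released level has norm of order at least $2^l/(n\eps)$.

\begin{proof}[Proof of Theorem \ref{t:global}(i)]
Let $Z_l$ be the sampling error of the empirical coefficients used at level $l$. They are based on $k=N$ observations if $l$ is coarse, and on $k\asymp N/\lambda$ observations if $l$ is fine. In the second case $2^l\lambda/N\le4^l\lambda/M$. So $2^l/k\lesssim\tau_l^2/C_2$ in both cases, and Lemma \ref{l:mom}(a) gives
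\[
\E(\|Z_l\|-\tau_l/2)_+^2\lesssim1/k+2^l/k^2\lesssim\Lambda^2/N .
\]

\emph{Steps 1 and 2.} Here $Y_l=\beta_l+Z_l+W_l$, where $W_l$ is averaged Laplace noise. Its coordinates have variance $O(1/N)$ in Step 1 and $O(2^l\lambda/M)$ in Step 2. By Lemma \ref{l:mom}(b),
\[
\E(\|W_l\|-\tau_l/2)_+^2\lesssim1/N+\Lambda/M .
\]
Put $e_l=(\|Z_l\|+\|W_l\|-\tau_l)_+$. Lemma \ref{l:thr}(b) gives $\|\tilde\beta_l-\beta_l\|^2\lesssim(\|\beta_l\|\wedge\tau_l)^2+e_l^2$.

\emph{Step 3.} Now $\lambda=m$, so $\tau_l\gtrsim2^l/(n\eps)$ and
\[
\E(|\zeta_l|-\tau_l/2)_+^2\le4\E\zeta_l^4/\tau_l^2\lesssim H^4/(n\eps)^2\le H^5/M .
\]
Put $e_l=(\|Z_l\|+|\zeta_l|-\tau_l)_+$. Then $\|Z_l\|$ and $|a_l-\|\beta_l\||$ are both at most $\tau_l+e_l$. Given the data and the $a_l$, the noise in the release of $S$ has expected squared norm $\lesssim4^{\max S}/(n\eps)^2\lesssim\sum_{l\in S}\tau_l^2$. The conditional expected squared error over the fine levels is therefore at most a constant times
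\[
\sum_{l\in S}(\tau_l^2+e_l^2)+\sum_{l\text{ fine},\,l\notin S}\|\beta_l\|^2\lesssim\sum_{l\text{ fine}}\big((\|\beta_l\|\wedge\tau_l)^2+e_l^2\big),
\]
where we used Lemma \ref{l:thr}(a).

In all cases $\E e_l^2\lesssim\Lambda^5(1/N+1/M)$. The levels above $\log_2N$ contribute $O(N^{-2\alpha})=O(1/N)$. By \eqref{e:decay},
\[
\E_f\|\hat f-f\|_2^2\lesssim\sum_l(2^{-2l\alpha}\wedge\tau_l^2)+\Lambda^6(1/N+1/M).
\]
The sum is bounded by the right side of \eqref{e:ub}, by \eqref{e:geom}. The remainder is smaller by a power of $N$, by \eqref{e:standing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}(iii)]
If $n\eps^2\lesssim1$ then $M\lesssim N$, so the right side of \eqref{e:ub} is $O((m/M)^{\alpha/(\alpha+1)})$. Since $\alpha/(\alpha+1)>1/3$, we obtain $\mathfrak R\lesssim(m/\Lambda)^{1/3}\to0$.
\end{proof}

\section{The lower bounds}\label{s:lower}

We write $\P_0$ and $\E_0$ when all observations are uniform.

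\subsection{Lower bound for pointwise risk}

\begin{lemma}\label{l:two}
Let a density $f_1$ be at total variation distance $v$ from the uniform density, and write $\P_1=\P_{f_1}$. Put $\bar\eps=nv(e^\eps-1)$ and $\bar\delta=nv\delta e^{\bar\eps}$. For every $(\eps,\delta)$-FDP protocol and every event $E$ determined by the transcripts,
\[
\P_1(E)\le m\bar\delta+\Big(\P_0(E)\exp\big\{m(\bar\eps\wedge\bar\eps^2)+m\bar\delta\big\}\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Fix a server and a set $B$. Let $\varphi(x)$ be the probability that its transcript lies in $B$, given that one specified observation equals $x$. Whatever the laws of the other observations, privacy gives $\sup\varphi-\inf\varphi\le(e^\eps-1)\inf\varphi+\delta$. Switching the law of that observation between the two densities therefore changes the probability of $B$ from $y$ to at most $(1+v(e^\eps-1))y+v\delta$. After $n$ switches, the two laws $Q_0,Q_1$ of the transcript satisfy
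\[
Q_1(B)\le e^{\bar\eps}Q_0(B)+\bar\delta,\qquad Q_0(B)\le e^{\bar\eps}Q_1(B)+\bar\delta .
\]
Take densities $q_0,q_1$ and put $r=(q_1/q_0)\wedge e^{\bar\eps}$. By the first inequality, the measure $rQ_0\le Q_1$ has mass at least $1-\bar\delta$. By the second, $\int(e^{-\bar\eps}-r)_+\,dQ_0\le e^{-\bar\eps}\bar\delta$. Integrating $(e^{\bar\eps}-r)(r-e^{-\bar\eps})\ge-e^{\bar\eps}(e^{-\bar\eps}-r)_+$ gives
\[
\int r^2\,dQ_0\le e^{\bar\eps}+e^{-\bar\eps}-1+\bar\delta\le\exp\{(\bar\eps\wedge\bar\eps^2)+\bar\delta\}.
\]
The product of the measures $rQ_0$ over the servers lies below the joint law of the transcripts under $\P_1$, and has mass at least $1-m\bar\delta$. Hence $\P_1(E)\le m\bar\delta+\E_0[\one_E\prod_jr_j]$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:point}]
Fix $(\alpha,p),(\alpha',p')\in\mathcal I$ with $\nu>\nu'$. We may assume $\E_0(\hat T-1)^2\le\rho_{\rm point}^2(\nu)$, since otherwise the normalized risk already exceeds $1$.

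Let $G$ be smooth and supported in $[-1,1]$, with $\int G=0$ and $G(0)=1$. For a small $c\in(0,1)$ to be chosen, put
\[
h=c\max\big\{(\Lambda/N)^{\frac1{2\nu'+1}},(L/M)^{\frac1{2\nu'+2}}\big\},\qquad
\Delta=c_0h^{\nu'},\qquad f_1=1+\Delta\,G\Big(\frac{\cdot-t_0}{h}\Big).
\]
By Lemma \ref{l:besov}(b), $f_1\in\cB^{\alpha'}_{p',q}$ for a small fixed $c_0$ and large $N$. For fixed $c$ we have $\Delta\asymp\rho_{\rm point}(\nu')$. Let $E=\{|\hat T-1|>\Delta/2\}$. By Markov's inequality and \eqref{e:standing}, $\P_0(E)=O(N^{-\xi})$, where $\xi>0$ depends only on $\nu,\nu',\kappa$. Below, $C$ does not depend on $c$.

Suppose the first term attains the maximum in $h$. Then $N\|f_1-1\|_2^2\le Cc\Lambda$. The likelihood ratio of the full sample has second moment $(1+\|f_1-1\|_2^2)^N\le N^{Cc}$, so $\P_1(E)\le(N^{Cc}\P_0(E))^{1/2}$.

Otherwise $v\lesssim h^{\nu'+1}\le c\sqrt{L/M}$, and so
\[
\bar\eps\le Cc\sqrt{L/m}=Cc\big(\sqrt{\Lambda/m}\vee\Lambda/m\big).
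\]
If $Cc\le1$, it follows that $m(\bar\eps\wedge\bar\eps^2)\le Cc\Lambda$, that $e^{\bar\eps}\le N^{Cc}$, and that
\[
m\bar\delta\le m\bar\eps e^{\bar\eps}\delta/\eps\lesssim(\sqrt{m\Lambda}+\Lambda)N^{Cc}/(N\Lambda)\lesssim N^{Cc-1/2}.
\]

Choose $c$ with $Cc<\xi\wedge1/2$. Then $\P_1(E)\to0$ in both cases, by Lemma \ref{l:two} in the second. Outside $E$ we have $|\hat T-f_1(t_0)|\ge\Delta/2$. Thus the risk at $f_1$ is eventually at least $\Delta^2/8\gtrsim\rho^2_{\rm point}(\nu')$.
\end{proof}

\subsection{Lower bound for global risk}

Fix a server $j$ and an index $i$. Write $X=X_i^{(j)}$ and $T=T^{(j)}$, and let $X_-$ be the other $n-1$ observations of that server. The next lemma says that all levels together receive information $O(\eps^2)$ about $X$.

\begin{lemma}\label{l:budget}
There are functions $g_l(X_-,T)\in\mathbb R^{2^l}$, $l>l_0$, with $\sum_l\|g_l\|^2\le(e^\eps-1)^2$ everywhere and with the following property. For every probability density $w$ on $[0,1]^{n-1}$ and every measurable $F(T)\in\mathbb R^{2^l}$ with entries bounded by $b$,
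\[
\E_0\big[w(X_-)\langle F(T),\Psi_l(X)\rangle\big]\le\E_0\big[w(X_-)\langle F(T),g_l(X_-,T)\rangle\big]+2C_0\delta b\,2^{l/2}.
\]
\end{lemma}
\begin{proof}
Let $P$ be the law of $(X,X_-,T)$ under $\P_0$. Let $P'$ be the law obtained when the first entry is replaced by an independent uniform variable. Privacy holds for each value of $X_-$, so the probability measures $wP$ and $wP'$ satisfy
\[
(wP)(B)\le e^\eps(wP')(B)+\delta,\qquad (wP')(B)\le e^\eps(wP)(B)+\delta
\]
for all $B$. Let $1+\eta$ be the ratio of the densities of $P$ and $P'$, clipped to $[e^{-\eps},e^\eps]$; it does not depend on $w$. The two inequalities bound the mass moved by clipping from above and from below. Hence $\int w\,d|P-(1+\eta)P'|\le2\delta$.

Define $g_l(z,t)=\int\Psi_l(x)\eta(x,z,t)\,dx$. Since $|\eta|\le e^\eps-1$, Bessel's inequality bounds $\sum_l\|g_l\|^2$ as claimed. By \eqref{e:wav}, $|\langle F,\Psi_l\rangle|\le C_0b2^{l/2}$, so replacing $P$ by $(1+\eta)P'$ costs at most the error term. Integrating out $x$, and using $\int\Psi_l=0$, gives the main term.
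\end{proof}

We now fix $\alpha\in(\amin,\amax)$ and a level $l>l_0$. Put
\[
d=2^l,\qquad\theta=cd^{-\alpha-1/2},\qquad f_u=1+\langle u,\Psi_l\rangle,\qquad u\in[-\theta,\theta]^d,
\]
where $c=R\wedge(2C_0)^{-1}$. Then $f_u\in\cB^\alpha_{p,q}$ and $f_u\ge1/2$. Let $U$ have the density $\omega(u)=\prod_k\theta^{-1}\cos^2(\pi u_k/2\theta)$ on the cube. Let $w_u$ be the density of $X_-$ under $f_u$, and put
\[
\bar w=\E w_U,\qquad B_l=\sum_{j,i}\E_0\big[\bar w(X_-)\|g_l^{ji}\|^2\big],
\]
where $g^{ji}_l$ is the function from Lemma \ref{l:budget} for the pair $(j,i)$.

\begin{lemma}\label{l:vt}
The maximal $L_2$ risk of any $(\eps,\delta)$-FDP estimator over $\cB^\alpha_{p,q}$ is $\gtrsim d^2/(Nd+d^{2\alpha+2})$. If $8C_0N\delta\theta\le\sqrt d$, it is also $\gtrsim d^2/(nB_l+d^{2\alpha+2})$.
\end{lemma}
\begin{proof}
Let $\hat u$ be the projection of $\int\hat f\Psi_l$ onto the cube. The Bayes risk $\cR=\E\|\hat u-U\|^2$ is at most the maximal risk of $\hat f$.

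The map $u\mapsto\E_u\hat u$ is polynomial. Its divergence is $\sum_{j,i}\E_u\langle\hat u-u,s_{ji}\rangle$, where $s_{ji}=\Psi_l(X_i^{(j)})/f_u(X_i^{(j)})$ is the centred score. Integrate the divergence of $\E_u\hat u-u$ by parts against $\omega$, which vanishes on the boundary. Since $\E\|\nabla\log\omega(U)\|^2=\pi^2d/\theta^2$, we get
\begin{equation}\label{e:vt}
d\le\sum_{j,i}\E\langle\hat u-U,s_{ji}\rangle+\pi\sqrt{d\cR}/\theta .
\end{equation}
Given $u$, the scores are independent and $\E_u\|s_{ji}\|^2\le2d$. So the sum is at most $\sqrt{2Nd\cR}$, which proves the first bound.

For the second bound, fix $u$ and put $F_j=\E_u[\hat u\mid T^{(j)}]-\E_u\hat u$. Its entries are bounded by $2\theta$. The transcripts are independent, so the $F_j$ are orthogonal projections of $\hat u-u$ onto mutually orthogonal subspaces, and $\sum_j\E_u\|F_j\|^2\le\E_u\|\hat u-u\|^2$. By independence of the servers, Lemma \ref{l:budget} and the Cauchy--Schwarz inequality,
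\begin{align*}
\E_u\langle\hat u-u,s_{ji}\rangle&=\E_0\big[w_u(X_-)\langle F_j,\Psi_l(X)\rangle\big]\\
&\le\big(2\E_u\|F_j\|^2\big)^{1/2}\big(\E_0[w_u(X_-)\|g_l^{ji}\|^2]\big)^{1/2}+4C_0\delta\theta\sqrt d .
\end{align*}
Here $f_u\ge1/2$ gave $\E_0[w_u(X_-)\|F_j\|^2]\le2\E_u\|F_j\|^2$. Sum over $j,i$, average over $U$, and apply Cauchy--Schwarz again. The sum in \eqref{e:vt} is then at most $\sqrt{2nB_l\cR}+d/2$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}(ii)]
With $d\asymp N^{1/(2\alpha+1)}$, the first bound of Lemma \ref{l:vt} is the classical rate $N^{-2\alpha/(2\alpha+1)}$. This settles the case in which the first term of $\rho^2_{\rm MSE}(\alpha)$ is at least the second for some $\alpha$.

So assume \eqref{e:cond}, and that the second term is larger for every $\alpha$. With $d_\alpha=(M/\Lambda)^{1/(2\alpha+2)}$, this means
\[
\rho_{\rm MSE}^2(\alpha)\asymp d_\alpha^{-2\alpha},\qquad n\eps^2<\Lambda d_\alpha .
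\]

\emph{Choice of the level.} Put $\Gamma(\alpha)=(4\alpha+1)/(4\alpha+4)$, and fix $\alpha_1\in(\amin,\amax)$ with $\Gamma(\alpha_1)>\gamma$. By \eqref{e:standing}, there are $\gtrsim\Lambda$ integers $l$ such that $2^l=d_\alpha$ for some $\alpha\in(\alpha_1,\amax)$. By Lemma \ref{l:budget}, one of them satisfies
\begin{equation}\label{e:pigeon}
\sum_{j,i}\E_0\|g_l^{ji}\|^2\lesssim N\eps^2/\Lambda .
\end{equation}
Use this $l$ and its $\alpha$, so that $d=d_\alpha$. The condition on $\delta$ in Lemma \ref{l:vt} holds for large $N$, because $N\delta\lesssim n\eps^2<\Lambda d$ and hence $N\delta\theta/\sqrt d\lesssim\Lambda d^{-\alpha}\to0$.

\emph{One server cannot detect the alternatives.} Let $U'$ be an independent copy of $U$. The products $U_kU'_k$ are independent, symmetric and bounded by $\theta^2$, so
\[
\E_0\bar w^2=\E(1+\langle U,U'\rangle)^{n-1}\le\E e^{(n-1)\langle U,U'\rangle}\le e^{n^2d\theta^4/2}.
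\]
By \eqref{e:cond} and \eqref{e:standing},
\[
n\sqrt d\,\theta^2\lesssim n(M/\Lambda)^{-\Gamma(\alpha)}\lesssim\Lambda M^{\gamma-\Gamma(\alpha_1)}\lesssim1/\Lambda .
\]
Therefore $\E_0|\bar w-1|\le(\E_0\bar w^2-1)^{1/2}\lesssim1/\Lambda$. Since $\|g_l^{ji}\|^2\lesssim\eps^2$ everywhere, \eqref{e:pigeon} now gives $B_l\lesssim N\eps^2/\Lambda$. Thus $nB_l\lesssim M/\Lambda=d^{2\alpha+2}$, and Lemma \ref{l:vt} bounds the risk below by a constant times $d^{-2\alpha}\asymp\rho^2_{\rm MSE}(\alpha)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ends}]
The pointwise rates are cases of Theorem \ref{t:point}. For $n=1$ we have $m\eps^2=M\gtrsim1$, so Theorem \ref{t:global}(i) and (ii) apply. For $m=1$ the upper bound is \eqref{e:ub}.

It remains to prove the lower bound for $m=1$ and known $\alpha$. The non-private term was obtained above. If the private term is larger, take $d\asymp M^{1/(2\alpha+2)}$. Then $d\gtrsim n\eps^2\gtrsim N\delta$, so the second bound of Lemma \ref{l:vt} applies. Lemma \ref{l:budget} gives $nB_l\lesssim M$, and the risk is $\gtrsim M^{-\alpha/(\alpha+1)}$.
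\end{proof}

\section{Discussion}\label{s:disc}

The two losses pay for adaptation for different reasons. At a point, all bandwidths fit within one privacy budget, and the logarithms come from the tails of the noise. Under $L_2$ loss the levels do compete for the budget, but a server that can identify the relevant levels avoids the competition.

We have not determined the sharp global rate when $m\to\infty$, privacy dominates and \eqref{e:cond} fails. The exponent in \eqref{e:cond} marks the point where the private rate $M^{-\alpha/(\alpha+1)}$ meets $n^{-4\alpha/(4\alpha+1)}$, the squared separation rate for testing uniformity with one server's sample \cite{IS}. This suggests that the exponent is sharp, but we do not prove it. Our global lower bound also uses the independence of the transcripts. We make no claim that it extends to the sequential protocols considered in Section 4 of \cite{CCV}.

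\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{l:mom}
Let $d$ be the length of $\Psi_l$.
\begin{enumerate}
\item[(a)] Let $Z=k^{-1}\sum_{i\le k}(\Psi_l(X_i)-\beta_l)$, with $X_i$ i.i.d.\ from $f$ and $\|f\|_\infty\lesssim1$. If $t^2\ge\|f\|_\infty d/k$, then $\E(\|Z\|-t)_+^2\lesssim1/k+d/k^2$.
\item[(b)] Let $W\in\mathbb R^d$ have i.i.d.\ coordinates of variance $s^2$, each an average of i.i.d.\ centred Laplace variables. If $t^2\ge2ds^2$, then $\E(\|W\|-t)_+^2\lesssim s^2/d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The vectors $V_i=\Psi_l(X_i)-\beta_l$ satisfy $\|V_i\|^2\lesssim d$. By orthonormality, their covariance matrix satisfies $\Sigma\preceq\|f\|_\infty I$, so $\E\|Z\|^2\le t^2$. The terms $\langle V_i,V_{i'}\rangle$ with $i\le i'$ are uncorrelated, whence
\[
\operatorname{Var}\|Z\|^2=k^{-4}\big(k\operatorname{Var}\|V_1\|^2+2k(k-1)\operatorname{tr}\Sigma^2\big)\lesssim d^2/k^3+d/k^2 .
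\]
Now use $(\|Z\|-t)_+\le\big|\|Z\|^2-\E\|Z\|^2\big|/t$ and $t^2\ge d/k$.

(b) Expanding the eighth power of an average of independent centred variables gives $\E W_1^8\lesssim s^8$. Hence $D=\sum_k(W_k^2-s^2)$ has $\E D^4\lesssim d^2s^8$. If $\|W\|>t$, then $D\ge ds^2$ and
\[
(\|W\|-t)^2\le\|W\|^2-t^2\le D\le D^4/(ds^2)^3 .
\]
Taking expectations proves the claim.
\end{proof}

\begin{lemma}\label{l:besov}
Let $\alpha\le\amax$ and $\nu>1/2$.
\begin{enumerate}
\item[(a)] For $f\in\cB^\alpha_{p,q}$ we have $|\int K_lf-f(t_0)|\lesssim2^{-l\nu}$.
\item[(b)] For $G$ smooth and supported in $[-1,1]$, we have $\|h^\nu G((\cdot-t_0)/h)\|_{\alpha,p,q}\lesssim1$ as $h\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $f=\sum_rf_r$ with $f_r=\langle\beta_r,\Psi_r\rangle$. By \eqref{e:wav} and \eqref{e:decay}, $\|f_r\|_\infty\lesssim2^{-r\nu}$ and $\|f_r^{(A)}\|_\infty\lesssim2^{r(A-\nu)}$. The kernel $K_l$ has bounded $L_1$ norm and reproduces polynomials of degree less than $A$ at $t_0$. Taylor's formula therefore gives
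\[
\Big|\int K_lf_r-f_r(t_0)\Big|\lesssim2^{-r\nu}\big(1\wedge2^{(r-l)A}\big).
\]
Sum over $r$, using $1/2<\nu\le A-1$.

(b) If $2^lh<1$, level $l$ has $O(1)$ nonzero coefficients, each $O(h^{\nu+1}2^{l/2})$. If $2^lh\ge1$, it has $O(2^lh)$ nonzero coefficients. Each is $O(h^\nu2^{-l/2}(2^lh)^{-A})$, by Taylor's formula and the vanishing moments. The $l$th term in the norm is thus $O\big((2^lh)^{\nu+1}\wedge(2^lh)^{\alpha-A}\big)$, and these terms have a bounded sum.
\end{proof}

\end{document}
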